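\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Act}{\mathfrak{G}}
\newcommand{\Path}{\mathcal{C}}
\newcommand{\pair}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title{A Short Proof of the Stochastic Hamilton--Pontryagin Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the stochastic Hamilton--Pontryagin principle of Bou-Rabee and Owhadi, which characterizes the motions of a randomly forced mechanical system on a manifold as the critical points of a stochastic action. An integration by parts absorbs the noise into a shift of the momentum. At a solution, the first variation is then the integral of a total derivative. At an arbitrary curve, one explicit variation turns it into a sum of squares that vanishes only if the equations of motion hold. The proof uses nothing beyond calculus. It applies to every continuous noise path and to every $C^1$ Lagrangian, and it requires no Lipschitz conditions.
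\end{abstract}

\section{Introduction}

Variational principles for randomly perturbed Hamiltonian systems go back to \citet{Bi1981}, and were developed on manifolds by \citet{LaOr2008}. For mechanical systems driven by white noise forces, \citet{BoOw2009} extended the Hamilton--Pontryagin (HP) principle \citep{YoMa2006} as follows: almost surely, a curve solves the stochastic HP equations if and only if it is a critical point of the stochastic HP action. This equivalence is their main theorem and the basis of their stochastic variational integrators. The goal of the present paper is to prove it by elementary means.

\paragraph{Stochastic Variational Principles}

The delicate implication is that critical points are solutions. The original proof localizes with a partition of unity on the Pontryagin bundle and tests the first variation against a family of cutoff functions. It removes the cutoff by mean-square estimates, and returns to an almost sure statement through the Borel--Cantelli lemma. The opposite implication is indicated briefly there.

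Later proofs follow two routes. \citet{StTa2023} and \citet{Sa2025} treat semimartingale noise by means of stochastic versions of the fundamental lemma of the calculus of variations. The latter differentiates in the semimartingale topology and constructs variations that vanish at the entry and exit times of a chart. \citet{CrHoLeNi2022}, for fluids, and \citet{HuLe2026}, for Hamiltonian systems on a vector space, work path by path, using rough integration and a rough fundamental lemma. These theories also allow noise in the kinematic equation. The theorem of Bou-Rabee and Owhadi does not, and its configuration curves are of class $C^1$. Our proof relies on this feature.

The work closest in method comes from Burgers turbulence. For the Lagrangian $v^2/2$ on the circle, \citet[\S 2]{EKhMaSi2000} integrate the white noise term of the action by parts so as to avoid stochastic integrals, and they note that minimizers obey the stochastic Euler--Lagrange equation. See \citet{ItKh2003} for higher dimensions. We borrow this integration by parts, which as a definition of the Wiener integral is due to \citet{PaWiZy1933}. Two other classical ideas are used. The shift of the momentum is a simple case of the change of variables of \citet{Do1977} and \citet{Su1978}, and the test variation is a weighted form of the one in the lemma of \citet{DuBo1879}. The contribution of this paper is to combine these devices into a complete proof of both implications, on any manifold and for possibly degenerate Lagrangians.

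\paragraph{Main Results}

Write $W_i$ for the Wiener processes and $\gamma_i$ for the stochastic potentials. The proof is organized around the shifted momentum $P = p - \sum_i W_i \, \mathbf{d}\gamma_i(q)$.

\begin{itemize}
\item The stochastic HP principle is proved in full (Theorem~\ref{thm:hp}). Solutions are critical because the variation of the integrand is the time derivative of $\pair{P}{\delta q}$. Critical points are solutions because of one sum-of-squares identity, equation (\ref{eq:squares}). No partition of unity, limit of test functions, moment estimate, stopping time or rough path is involved, and no fundamental lemma is quoted.
\item The hypotheses are weaker than the original ones. The Lagrangian is $C^1$ instead of $C^2$, and the global Lipschitz conditions are dropped. The only property of the noise that is used is continuity, so one null set serves for all curves and all endpoints.
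\end{itemize}

\paragraph{Organization of the Paper}

In \S\ref{sec:integrals} we recall why the stochastic integrals in question exist path by path. In \S\ref{sec:hp} we state and prove the principle. That section closes with comments on boundary terms, Banach manifolds and adapted variations, none of which is needed for the proof.

\section{Stochastic Integrals of $C^1$ Functions} \label{sec:integrals}

Fix $a<b$ and a filtered probability space $(\Omega,\mathcal{F},\mathcal{F}_t,\mathbb{P})$ carrying independent Wiener processes $W_1,\dots,W_m$ on $[a,b]$. Let $\Omega_0$ be the event, of probability one, on which all their sample paths are continuous.

The Stratonovich integral $\int_s^t f \circ dW$ of a continuous semimartingale $f$ is the limit in probability of the trapezoidal sums
\begin{equation} \label{eq:sums}
\sum_k \frac{f(t_k)+f(t_{k+1})}{2} \, \bigl( W(t_{k+1}) - W(t_k) \bigr)
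\end{equation}
as the mesh of the partition $\{t_k\}$ of $[s,t]$ tends to zero \citep[Chapter III]{IkWa1989}. For $C^1$ integrands these sums converge for each continuous sample path.

\begin{lemma}[\textbf{Integration by Parts}] \label{lem:parts}
If $W$ is continuous and $f$ is of class $C^1$ on $[s,t]$, then the sums (\ref{eq:sums}) converge, and their limit is
\begin{equation} \label{eq:parts}
\int_s^t f \circ dW = f W \Big|_s^t - \int_s^t W \dot f \, dr .
\end{equation}
\end{lemma}

\begin{proof}
Summation by parts shows that (\ref{eq:sums}) equals
\[
f W \Big|_s^t - \sum_k \frac{W(t_k)+W(t_{k+1})}{2} \int_{t_k}^{t_{k+1}} \dot f \, dr .
\]
The step function that multiplies $\dot f$ here converges uniformly to $W$.
\end{proof}

Thus (\ref{eq:parts}) gives the integral on all of $\Omega_0$ for all $C^1$ integrands at once, adapted or not. For an adapted integrand it agrees almost surely with the usual Stratonovich integral. The agreement holds simultaneously for all $s$ and $t$, since both integrals are continuous in $(s,t)$.

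\section{Stochastic HP Mechanics} \label{sec:hp}

\paragraph{Stochastic HP Principle}

Let $Q$ be a smooth paracompact $n$-manifold, let $\Lag: TQ \to \R$ be a $C^1$ Lagrangian, and let $\gamma_1,\dots,\gamma_m : Q \to \R$ be $C^2$ stochastic potentials. The path space and the action are those of \citet[\S 3]{BoOw2009}.

\begin{definition}
For $q_1,q_2 \in Q$, the \textbf{path space} $\Path$ consists of the continuous curves $c=(q,v,p): [a,b] \to TQ \oplus T^*Q$ such that $q$ is of class $C^1$, $q(a)=q_1$ and $q(b)=q_2$. For $\omega \in \Omega_0$, the \textbf{stochastic HP action} of $c$ is
\[
\Act(\omega,c) = \int_a^b \bigl[ \Lag(q,v) + \pair{p}{\dot q - v} \bigr] dt + \sum_{i=1}^m \int_a^b \gamma_i(q) \circ dW_i .
\]
\end{definition}

A \textbf{chart interval} for $c$ is an interval $J=[s,u] \subset [a,b]$, $s<u$, together with a chart of $Q$ whose domain contains $q(J)$. On $J$ we use the induced coordinates on $TQ \oplus T^*Q$, and subscripts $q$ and $v$ denote partial derivatives. Every time has a neighborhood in $[a,b]$ that is a chart interval, so finitely many chart intervals cover $[a,b]$.

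A \textbf{variation} $w=(\delta q,\delta v,\delta p)$ of $c$ is the derivative at $\epsilon=0$ of a family $c_\epsilon \in \Path$ with $c_0=c$, taken in the topology of $\Path$. That is, on each chart interval the difference quotients of $(q,\dot q,v,p)$ converge uniformly to $(\delta q,\delta \dot q,\delta v,\delta p)$, where $\delta \dot q = \frac{d}{dt}\delta q$. In particular, $\delta q(a)=\delta q(b)=0$. The curve $c$ is a \textbf{critical point} of $\Act(\omega,\cdot)$ if
\[
\mathbf{d}\Act(\omega,c) \cdot w := \frac{d}{d\epsilon}\Big|_{\epsilon=0} \Act(\omega,c_\epsilon) = 0
\]
for every variation $w$.

The \textbf{stochastic HP equations} are
\begin{equation} \label{eq:shp}
dq = v \, dt, \qquad
dp = \Lag_q(q,v) \, dt + \sum_{i=1}^m (\gamma_i)_q(q) \circ dW_i, \qquad
p = \Lag_v(q,v) .
\end{equation}
As usual, they are required to hold in integrated form on every chart interval. The integrands $\gamma_i(q(t))$ and $(\gamma_i)_q(q(t))$ are of class $C^1$, so Lemma~\ref{lem:parts} applies to every stochastic integral above.

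\begin{theorem}[\textbf{Stochastic HP Principle}] \label{thm:hp}
For every $\omega \in \Omega_0$, and hence almost surely, the following holds for all $q_1,q_2 \in Q$. A curve $c \in \Path$ satisfies (\ref{eq:shp}) if and only if it is a critical point of $\Act(\omega,\cdot)$.
\end{theorem}

\begin{proof}
Fix $\omega \in \Omega_0$ and set
\[
\Gamma(t,q) = \sum_{i=1}^m W_i(t)\, \gamma_i(q), \qquad
P = p - \Gamma_q(t,q), \qquad
F = \Lag_q(q,v) - \Gamma_{qq}(t,q)\, \dot q .
\]
Here $P$ is a continuous covector field along all of $q$, while $F$ is a continuous function defined on each chart interval.

\medskip
\noindent\emph{The equations.}
On a chart interval $[s,u]$, formula (\ref{eq:parts}) with $f=(\gamma_i)_q(q)$ turns the integrated momentum equation into $P(t)-P(s)=\int_s^t F\,dr$. Hence (\ref{eq:shp}) says exactly that
\begin{equation} \label{eq:ode}
\dot q = v, \qquad p = \Lag_v, \qquad P \text{ is a primitive of } F .
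\end{equation}

\noindent\emph{The first variation.}
Formula (\ref{eq:parts}) with $f=\gamma_i(q)$ gives
\begin{equation} \label{eq:action}
\Act(\omega,c) = \Gamma(b,q_2) - \Gamma(a,q_1) + \int_a^b \Lambda \, dt,
\qquad
\Lambda = \Lag(q,v) + \pair{P}{\dot q} - \pair{p}{v} .
\end{equation}
The boundary terms are constant on $\Path$. In a chart, $\Lambda$ and its first derivatives with respect to $(q,\dot q,v,p)$ are continuous functions of $(t,q,\dot q,v,p)$. So we may differentiate under the integral, and $\mathbf{d}\Act(\omega,c) \cdot w = \int_a^b \delta\Lambda \, dt$, where $\delta \Lambda$ is the $\epsilon$-derivative of $\Lambda$ along $c_\epsilon$ at $\epsilon=0$. Since $\Gamma_{qq}$ is symmetric, on each chart interval
\begin{equation} \label{eq:variation}
\delta\Lambda = \pair{\delta p}{\dot q - v} + \pair{\Lag_v - p}{\delta v} + \pair{P}{\delta \dot q} + \pair{F}{\delta q} .
\end{equation}

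\noindent\emph{Solutions are critical points.}
If (\ref{eq:ode}) holds, then (\ref{eq:variation}) reads $\delta\Lambda = \frac{d}{dt}\pair{P}{\delta q}$. Neither $\delta\Lambda$ nor $\pair{P}{\delta q}$ depends on the chart, so this identity holds on all of $[a,b]$. Therefore
\[
\mathbf{d}\Act(\omega,c) \cdot w = \pair{P}{\delta q}\Big|_a^b = 0 .
\]

\noindent\emph{Critical points are solutions.}
Fix a chart interval $J=[s,u]$, and identify vectors with covectors by the Euclidean inner product of the chart. Let $\rho(t)=(t-s)(u-t)$. Let $A$ be the primitive of $F$ on $J$ whose additive constant is chosen so that $\int_s^u \rho\,(P-A)\,dt=0$. Define $w$ on $J$ by
\begin{equation} \label{eq:test}
\delta p = \rho \, (\dot q - v), \qquad
\delta v = \rho \, (\Lag_v - p), \qquad
\delta q(t) = \int_s^t \rho \, (P-A) \, dr .
\end{equation}
All of $\delta q$, $\delta\dot q$, $\delta v$, $\delta p$ vanish at $s$ and $u$. For small $\epsilon$, the curve equal to $c+\epsilon w$ on $J$ and to $c$ elsewhere therefore belongs to $\Path$. Thus $w$, extended by zero, is a variation. An ordinary integration by parts gives $\int_s^u \pair{F}{\delta q} dt = -\int_s^u \pair{A}{\delta\dot q} dt$, and so by (\ref{eq:variation}),
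\begin{equation} \label{eq:squares}
\mathbf{d}\Act(\omega,c) \cdot w = \int_s^u \rho \, \Bigl( |\dot q - v|^2 + |\Lag_v - p|^2 + |P-A|^2 \Bigr) dt .
\end{equation}
At a critical point the left side is zero. The three squares are continuous on $J$ and $\rho>0$ on $(s,u)$, so each square vanishes throughout $J$. This is (\ref{eq:ode}).
\end{proof}

The proof also shows that (\ref{eq:shp}) does not depend on the choice of charts. Indeed, if every time has a neighborhood on which (\ref{eq:shp}) holds in some chart, then the argument above makes $c$ critical, and so (\ref{eq:shp}) holds on every chart interval.

\paragraph{Boundary Terms}

If the endpoints are allowed to move, the boundary terms in (\ref{eq:action}) contribute $\pair{\Gamma_q}{\delta q}\big|_a^b$ to the first variation. At a solution we then have
\[
\mathbf{d}\Act(\omega,c) \cdot w = \pair{P+\Gamma_q}{\delta q}\Big|_a^b = \pair{p}{\delta q}\Big|_a^b .
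\]
This is the identity from which \citet{BoOw2009} derive symplecticity and Noether's theorem.

\paragraph{Banach Manifolds}

Theorem~\ref{thm:hp} remains true if $Q$ is modelled on a Banach space $E$. Only the inner product in (\ref{eq:test}) has to be replaced. Keep $\rho$ and $A$, fix $e \in E$ and $\ell \in E^*$, and take
\[
\delta p = \rho \pair{\ell}{\dot q - v} \ell, \qquad
\delta v = \rho \pair{\Lag_v - p}{e} e, \qquad
\delta q(t) = \Bigl( \int_s^t \rho \pair{P-A}{e} dr \Bigr) e .
\]
The squares in (\ref{eq:squares}) become $\pair{\ell}{\dot q - v}^2$, $\pair{\Lag_v - p}{e}^2$ and $\pair{P-A}{e}^2$. Since $e$ and $\ell$ are arbitrary, (\ref{eq:ode}) follows.

\paragraph{Adapted Variations}

The variation (\ref{eq:test}) depends on the future of the noise. This is permitted, because the theorem concerns all variations at a fixed $\omega$. One may also define criticality by testing only adapted variations, each with its own null set. The conclusion is the same.

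\begin{corollary}
Let $Q$ be a connected paracompact $n$-manifold, and let $c$ be an adapted process with sample paths in $\Path$, where the endpoints may depend on $\omega$. Then $c$ satisfies (\ref{eq:shp}) almost surely if and only if, for each adapted variation $w$, one has $\mathbf{d}\Act(\omega,c) \cdot w=0$ almost surely.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem~\ref{thm:hp}. For sufficiency, note that $Q$ is second countable. Choose countably many smooth functions $\chi$, each compactly supported in a chart, such that the interiors of the sets $\{\chi=1\}$ cover $Q$. For each interval $J=[s,u] \subset [a,b]$ whose endpoints are rational or lie in $\{a,b\}$, let $V_J$ be the space of triples $\phi=(\phi_1,\phi_2,\phi_3)$ of $\R^n$-valued functions on $[a,b]$ such that $\phi_1,\dot\phi_1,\phi_2,\phi_3$ are continuous and vanish outside $(s,u)$. Choose a countable subset $D_J \subset V_J$ that is dense in the $C^1 \times C^0 \times C^0$ norm.

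For $\phi \in D_J$, let $w(t)=\chi(q(t))\,\phi(t)$ in the chart of $\chi$, and let $w(t)=0$ when $q(t)$ is outside that chart. These are countably many adapted variations. Hence, for almost every $\omega \in \Omega_0$, the differential $\mathbf{d}\Act(\omega,c)$ vanishes on all of them.

Fix such an $\omega$, and take any $J$ and $\chi$ with $\chi=1$ on $q(J)$, so that $w=\phi$. By (\ref{eq:variation}), the differential is continuous on $V_J$. It therefore vanishes on all of $V_J$, and in particular on (\ref{eq:test}). By (\ref{eq:squares}), the equations hold on $J$. Every time has such a $J$ as a neighborhood, so the observation following the proof of Theorem~\ref{thm:hp} completes the argument.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bismut(1981)]{Bi1981}
J.-M. Bismut. \emph{M\'ecanique al\'eatoire}. Lecture Notes in Mathematics 866. Springer, 1981.

\bibitem[Bou-Rabee and Owhadi(2009)]{BoOw2009}
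N. Bou-Rabee and H. Owhadi. Stochastic variational integrators. \emph{IMA J. Numer. Anal.} 29 (2009), 421--443. arXiv:0708.2187.

\bibitem[Crisan et~al.(2022)]{CrHoLeNi2022}
D. Crisan, D. D. Holm, J.-M. Leahy and T. Nilssen. Variational principles for fluid dynamics on rough paths. \emph{Adv. Math.} 404 (2022), 108409. arXiv:2004.07829.

\bibitem[Doss(1977)]{Do1977}
H. Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem[du Bois-Reymond(1879)]{DuBo1879}
P. du Bois-Reymond. Erl\"auterungen zu den Anfangsgr\"unden der Variationsrechnung. \emph{Math. Ann.} 15 (1879), 283--314.

\bibitem[E, Khanin, Mazel and Sinai(2000)]{EKhMaSi2000}
W. E, K. Khanin, A. Mazel and Ya. Sinai. Invariant measures for Burgers equation with stochastic forcing. \emph{Ann. of Math.} 151 (2000), 877--960. arXiv:math/0005306.

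\bibitem[Hu and Leok(2026)]{HuLe2026}
R. Hu and M. Leok. Rough variational principles and applications to adjoint systems. arXiv:2609.06337, 2026.

\bibitem[Ikeda and Watanabe(1989)]{IkWa1989}
N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}, second edition. North-Holland, 1989.

\bibitem[Iturriaga and Khanin(2003)]{ItKh2003}
R. Iturriaga and K. Khanin. Burgers turbulence and random Lagrangian systems. \emph{Comm. Math. Phys.} 232 (2003), 377--428.

\bibitem[L\'azaro-Cam\'i and Ortega(2008)]{LaOr2008}
J.-A. L\'azaro-Cam\'i and J.-P. Ortega. Stochastic Hamiltonian dynamical systems. \emph{Rep. Math. Phys.} 61 (2008), 65--122. arXiv:math/0702787.

\bibitem[Paley, Wiener and Zygmund(1933)]{PaWiZy1933}
R. E. A. C. Paley, N. Wiener and A. Zygmund. Notes on random functions. \emph{Math. Z.} 37 (1933), 647--668.

\bibitem[Saha(2025)]{Sa2025}
A. Saha. On stochastic variational principles. arXiv:2504.06411, 2025.

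\bibitem[Street and Takao(2023)]{StTa2023}
O. D. Street and S. Takao. Semimartingale driven mechanics and reduction by symmetry for stochastic and dissipative dynamical systems. arXiv:2312.09769, 2023.

\bibitem[Sussmann(1978)]{Su1978}
H. J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem[Yoshimura and Marsden(2006)]{YoMa2006}
H. Yoshimura and J. E. Marsden. Dirac structures in Lagrangian mechanics. Part II: Variational structures. \emph{J. Geom. Phys.} 57 (2006), 209--250.

\end{thebibliography}

\end{document}
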